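# Independent Demand Noise Ends Collusion Between Two UCB Sellers

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study whether two sellers running independent upper confidence bound (UCB) algorithms keep colluding when demand is noisy. Each seller chooses a high or a low price and observes only its own profit, and the stage game is a prisoner's dilemma. Hansen, Misra and Pai proved that without noise, symmetric sellers converge to the high price. Their simulations suggest that collusion survives when noise is small. We prove that in the two-price model it does not. For every prisoner's dilemma, all exploration constants, and all independent mean-zero shocks with a bounded density and an exponential moment, the sellers almost surely charge the high price together only finitely many times. This includes Gaussian and uniform shocks of arbitrarily small variance. Convergence can be very slow: under Gaussian shocks, the probability of collusion at date $T$ is at least a negative power of $\log T$.

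## 1 Introduction

A seller with no demand model can treat its prices as the arms of a bandit and learn from its own profits. When competitors do the same, each algorithm omits a variable that matters, namely the rival's price. Can this omission sustain collusive prices in the long run?

Hansen, Misra and Pai (2021) gave an influential positive answer for UCB. They proved that with two prices and deterministic demand, two symmetric UCB sellers synchronize their experiments and converge to the high price. For noisy demand they turned to simulations, which gave competitive prices when noise was large and supra-competitive prices when it was small. Douglas, Provost and Sundararajan (2026) extended the noiseless theorem to all symmetric deterministic bandit algorithms.

Both theorems rely on the sellers reaching identical internal states, which independent demand shocks rule out. To our knowledge, it has remained open whether UCB sellers can collude forever under noise, even with two prices. Losing exact synchronization does not settle the question, because correlation can also arise from learning itself. Baek, Farias and Wu (2026) showed this for least-squares pricing. There, once all firms' prices lie on the same side of their running means, they stay on that side, and the resulting correlation keeps prices above Nash.

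We adapt this invariance idea to UCB and use it to answer the question. A common-sign pattern again sustains itself, and can hold both prices high for an exponentially long time. However, UCB eventually tests the low price again, and the same kind of invariance then drives a price war. We prove that *almost surely, one of these wars is the last*.

### 1.1 Summary of model and results

**Model setup.** Two firms repeatedly choose a high price $H$ or a low price $L$. The low price is dominant, but both firms prefer $(H,H)$ to $(L,L)$. Each runs UCB on its own noisy profits. The firms may differ in their payoffs, exploration constants and shock distributions.

**Main theoretical result.** Almost surely, $(H,H)$ is played finitely many times (Theorem 3.1). Each firm eventually tries $H$ at the same logarithmic rate as it would against a rival fixed at $L$. The limiting outcome therefore does not depend on the size of the noise, provided it is positive.

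**Quantifying the duration of collusion.** With Gaussian shocks, the firms collude at every date from $A\log T$ to $T$ with probability at least $(\log T)^{-A}$, for a constant $A$ (Theorem 3.2). Collusion at the end of a long simulation is thus compatible with a competitive limit.

**Key mechanism: a one-sided price war.** After a long collusive spell, one firm cuts its price. Its rival holds on to $H$ until its estimate of that price has fallen almost to the competitive profit. The first firm later returns to $H$, but by then the rival has stopped trying it. When the rival resumes, both firms experiment so rarely that their experiments are unlikely ever to coincide.

### 1.2 Related Work

**Collusion between UCB sellers.** The closest papers are Hansen et al. (2021) and Douglas et al. (2026). The former identifies correlated experiments as the source of bias. The latter writes the estimates in terms of counts of joint outcomes, as we do in (2). Their collusion theorems for UCB assume noiseless payoffs. Bichler, Durmann and Oberlechner (2024) also find supra-competitive prices in simulations of symmetric UCB sellers. Our theorem treats two prices and the standard index. It does not cover larger price grids or the tuned index that Hansen et al. simulate.

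**Algorithms that converge to competition.** Bichler et al. (2024) prove convergence results for mean-based algorithms, and Nisan and Zerah (2026) rule out collusion for domination-avoiding learners. No guarantee against arbitrary rivals is possible for UCB: facing a rival that always matches its price, it settles on the dominated price $H$. Xiong, Chen and Gao (2024) prove convergence for Thompson sampling under a restriction on the payoff matrices. We allow every prisoner's dilemma.

**Endogenous correlation.** Our starting point is the forward-invariance argument of Baek et al. (2026). They study least-squares pricing through a fluid limit and do not analyze bandit algorithms. We work directly with the stochastic process, since one simultaneous experiment can change the path of UCB. Banchio and Mantegazza (2022) describe a related coupling between Q-learners. Neither mechanism uses the learned punishments found by Calvano et al. (2020).

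## 2 Model

Two firms set prices at dates $t=0,1,2,\dots$. Throughout, $i$ denotes a firm and $j$ its rival.

### 2.1 True profit model

Adding a constant to a firm's profits does not change its choices below. We therefore normalize firm $i$'s expected profit as follows, where $g_i>r_i>0$ and $d_i>0$.

| | rival charges $H$ | rival charges $L$ |
|---|---|---|
| $i$ charges $H$ | $r_i$ | $-d_i$ |
| $i$ charges $L$ | $g_i$ | $0$ |

The $k$-th time firm $i$ charges price $a$, it observes its expected profit plus a shock $\varepsilon_{i,a,k}$.

**Assumption on shocks.** The four sequences $(\varepsilon_{i,a,k})_{k\ge1}$ are independent, and each is i.i.d. Each of the four laws has mean zero, a bounded density, and $\mathbb E e^{\lambda|\varepsilon|}<\infty$ for some $\lambda>0$.

### 2.2 Pricing dynamics

At dates $0$ and $1$, each firm tries both prices in any fixed order. For $t\ge2$, let $n_{i,a}(t)$ be the number of earlier dates at which firm $i$ charged $a$, and let $\hat m_{i,a}(t)$ be its average profit on those dates. At date $t$ the firm charges the price with the larger index

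$$I_{i,a}(t)=\hat m_{i,a}(t)+b_{i,a}(t),\qquad b_{i,a}(t)=\sqrt{\frac{\alpha_i\log t}{n_{i,a}(t)}}.\tag{1}$$

Here $\alpha_i>0$ is arbitrary. The choice $\alpha_i=2$ gives UCB1 (Auer, Cesa-Bianchi and Fischer, 2002). Ties have probability zero.

Let $\mathcal F_t$ be generated by the observations before date $t$, so that the prices at date $t$ are $\mathcal F_t$-measurable. Given $\mathcal F_t$, the unused shocks again form four independent i.i.d. sequences. We call them *fresh*.

### 2.3 Price benchmarks

The unique Nash equilibrium is $(L,L)$, and the collusive outcome is $(H,H)$. We call dates with these prices *LL dates* and *HH dates*. An *$H$-date* of a firm is a date at which it charges $H$.

For example, take demand $1-p_i+p_j/2$, the Nash price $L=2/3$, and the monopoly price $H=1$. Then $r_i=1/18$ and $g_i=d_i=1/9$.

## 3 Convergence to Competitive Prices: Analytical Results

### 3.1 Competitive limiting prices

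**Theorem 3.1 (Collusion ends almost surely).** *With probability one, there are only finitely many HH dates, and for each firm $i$,*

$$\frac{n_{i,H}(t)}{\log t}\to\frac{\alpha_i}{d_i^2},\qquad \hat m_{i,H}(t)\to-d_i,\qquad \hat m_{i,L}(t)\to0 .$$

The proof is in Section 4. The share of LL dates tends to one, and each firm learns its true profits against a competitive rival. For symmetric firms without noise, it is the share of HH dates that tends to one. The long-run outcome is therefore discontinuous at zero noise.

### 3.2 Duration of collusion

**Theorem 3.2 (Slow convergence).** *Suppose the shocks are Gaussian. There is a constant $A$ such that, for all large $T$,*

$$\mathbb P\big(\text{every date in }[A\log T,\,T]\text{ is an HH date}\big)\ge(\log T)^{-A}.$$

The proof is in Appendix D. In particular, the total number of HH dates is almost surely finite but has infinite mean.

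## 4 Proof of Theorem 3.1: Convergence to Competitive Prices

We first express the bias and each firm's preference in usable form. We then show that recurrent collusion would produce very long collusive spells, and that such spells lead to one-sided price wars. Finally, we show that collusion is unlikely to restart after such a war.

The positive constants $c,C$ depend only on the model and on constants already fixed, and may change between lines. A date is *late* if it exceeds a deterministic threshold. In Steps 1–3 and their proofs, $o(1)$ is a deterministic bound that vanishes as the date grows. We write $Z_k$ for the sum of the next $k$ fresh shocks of a specified sequence. We often use the following property of random walks with drift (Feller, 1971, Section XII.2).

**(W1)** For every $a>0$, each of the events $\{Z_k\ge-ak\ \forall k\}$ and $\{Z_k\le ak\ \forall k\}$ has positive probability.

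### 4.1 Step 1: Joint price counts determine the bias

Among the dates before $t$, let $w$ count the HH dates and $z$ the LL dates. Let $y_i$ count the dates at which $i$ was *undercut*, meaning that $i$ charged $H$ and $j$ charged $L$. Then $n_{i,H}=w+y_i$ and $n_{i,L}=z+y_j$. With the shocks removed, the sample means are

$$m_{i,H}=r_i-(r_i+d_i)\frac{y_i}{w+y_i},\qquad m_{i,L}=\frac{g_i\,y_j}{z+y_j}.\tag{2}$$

When undercutting is rare relative to both $w$ and $z$, the dominated price $H$ looks better.

Call a date *regular* if, for all $i$ and $a$,

$$m_{i,a}+\tfrac34b_{i,a}\le I_{i,a}\le m_{i,a}+\tfrac54b_{i,a},\qquad n_{i,a}\ge c_0\log t,\qquad y_i\le C_0(w+\log t).\tag{3}$$

At regular dates the bonuses $b_{i,a}$ are bounded, and $I_{i,L}\ge\frac34b_{i,L}>0$.

**Lemma 4.1 (Regular dates).** *For suitable $c_0$ and $C_0$, almost surely all but finitely many dates are regular. There are constants $c_1\in(0,1)$ and $C_1$ such that, at every late regular date:*

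*(a) if $I_{i,L}\ge r_i/2$, then $z\le C(y_j+\log t)$ and $w\ge c_1t$;*

*(b) if $w\ge c_1t/2$, then $I_{i,H}\le r_i+o(1)$, and $i$ charges $H$ only if $y_j\le C_1z$.*

The proof is in Appendix A. In particular, each firm charges each price infinitely often.

Write $a'$ for the price other than $a$, and define the *margin*

$$M_{i,a}=n_{i,a}\,(I_{i,a}-I_{i,a'}).$$

Firm $i$ charges $a$ exactly when this margin is positive. Suppose it does so at date $t$, with expected profit $u$ and shock $\varepsilon$. Then

$$M_{i,a}(t+1)=M_{i,a}(t)+u-I_{i,a'}(t)+e+\varepsilon,\qquad -\frac{b_{i,a'}(t)}{2\log t}\le e\le\frac{b_{i,a}(t)}2+\frac C{\sqrt t}.\tag{4}$$

Indeed, $e$ is the increase in $\sqrt{\alpha_in_{i,a}\log t}$, minus $n_{i,a}(t)+1\le t$ times the increase in $b_{i,a'}$. We call $u-I_{i,a'}+e$ the *drift*. At regular dates, $e\ge-o(1)$.

We will move between classes of dates defined by $\mathcal F_t$-measurable conditions. Write $\mathcal A\leadsto\mathcal A'$ if there is $c>0$ with the following property. At every late regular date $t\in\mathcal A$, with conditional probability at least $c$, some date $t'\ge t$ is in $\mathcal A'$ or is irregular. This relation is transitive.

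**Lemma 4.2 (Recurrence).** *If $\mathcal A\leadsto\mathcal A'$, then almost surely $\mathcal A'$ is infinite whenever $\mathcal A$ is.*

*Proof.* Let $D_k$ be the event that some date after $k$ is in $\mathcal A'$ or is irregular. If $\mathcal A$ is infinite, then $\mathbb P(D_k\mid\mathcal F_t)\ge c$ for infinitely many $t$. By Lévy's zero-one law, every $D_k$ occurs. Only finitely many dates are irregular, so $\mathcal A'$ is infinite. ∎

### 4.2 Step 2: Common-sign margins lock in high prices

For a function $\phi$ of $w$, define the class of *entrenched* dates

$$\mathcal C(\phi)=\{\text{HH dates with }w\ge c_1t\text{ and }\min(y_1,y_2)\le\phi(w)\}.$$

The next lemma is our counterpart of the forward-invariance lemma of Baek et al. (2026). When both $H$-margins are positive, each firm's price gives the other's margin a positive drift.

**Lemma 4.3 (Lock-in).** *For every $\beta>0$, $\{\text{HH dates outside }\mathcal C(\beta w)\}\leadsto\mathcal C(\sqrt w)$.*

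*Proof.* Take a late regular HH date $t_0$ outside $\mathcal C(\beta w)$, and let $0<\gamma\le\min_ir_i/2$. Suppose $I_{i,L}>r_i-\gamma$ for some $i$. Lemma 4.1(a) then gives $w\ge c_1t_0$. Since $I_{i,H}>I_{i,L}$, (2) and (3) give

$$(r_i+d_i)\frac{y_i}{w+y_i}\le\gamma+o(1).$$

For small $\gamma=\gamma(\beta)$ this puts $t_0$ in $\mathcal C(\beta w)$, a contradiction. Hence $I_{i,L}(t_0)\le r_i-\gamma$ for both firms.

While both charge $H$, the indices $I_{i,L}$ rise deterministically through $\log t$. Let $t'$ be the first date at which one of them would exceed $r_i-\gamma/2$. Before $t'$, the bonuses $b_{i,L}$ stay bounded, so both $H$-margins have drift at least $\gamma/4$. By (W1) and independence, with probability at least $c$ all dates in $[t_0,t']$ are HH dates.

Suppose this happens and $t'$ is regular. Some firm has $I_{i,L}(t')>r_i/2$, so $w\ge c_1t'$. That firm also has $b_{i,L}(t')>\gamma/2$, so

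$$y_j\le n_{i,L}\le4\alpha_i\gamma^{-2}\log t'\le\sqrt w .$$

Thus $t'\in\mathcal C(\sqrt w)$. ∎

The last display also shows that $t'$ is exponentially large in $n_{i,L}$.

### 4.3 Step 3: Entrenched collusion leads to a one-sided price war

Define the class of *broken* dates

$$\mathcal B(\phi)=\Big\{t:\ w,y_1,y_2\ge c_2t,\ \text{ and }\ m_{j,H}\le C_3\Big(\frac{\phi(w)}w+\sqrt{\frac{\log t}t}\Big)\text{ for some firm }j\Big\}.$$

At such a date, both firms have often been undercut, and one values $H$ at barely more than the competitive profit.

**Lemma 4.4 (Price war).** *There are positive constants $\delta,c_2,C_3$ such that $\mathcal C(\phi)\leadsto\mathcal B(\phi)$, both for $\phi(w)=\delta w$ and for $\phi(w)=\sqrt w$.*

The proof, in Appendix B, follows the war through four stages. One firm cuts its price alone. It keeps the low price until its rival gives up on $H$. It then returns to $H$ while the rival is at $L$. Finally, the profit from undercutting keeps the rival at $L$ for a time proportional to the whole history.

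### 4.4 Step 4: After the war, experiments stop coinciding

**Lemma 4.5 (No restart).** *Almost surely, $\mathcal B(\sqrt w)$ and the set of HH dates are not both infinite.*

The proof is in Appendix C. We give the intuition here, ignoring logarithms.

After a broken date near $T$, one firm avoids $H$ until about date $T^{3/2}$. Each firm then tries $H$ about $\sqrt T$ times before the date doubles. The shock from a firm's previous trial randomizes the timing of its next one, so that it hits a given date with probability at most about $T^{-1/2}$. These two estimates balance exactly.

We gain an extra factor because a firm switches to $H$ only when the advantage of $L$ reaches a record low. For a random walk, record lows are rare.

### 4.5 Completing the proof

Work on the event that there are infinitely many HH dates, and put $\beta=\min(\delta,c_2/2)$.

We claim that infinitely many HH dates lie outside $\mathcal C(\beta w)$. Otherwise $\mathcal C(\delta w)$ is infinite, and so is $\mathcal B(\delta w)$ by Lemmas 4.2 and 4.4. The first HH date at or after a broken date has the same value of $w$, and hence $\min(y_1,y_2)\ge c_2w>\beta w$. It therefore lies outside $\mathcal C(\beta w)$, which proves the claim.

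Lemmas 4.2–4.4 now show that $\mathcal C(\sqrt w)$ and $\mathcal B(\sqrt w)$ are infinite. By Lemma 4.5, the event has probability zero.

Hence $w$ is almost surely bounded. By (3), $n_{i,H}$ is of order $\log t$. Then (2) and the strong law give $\hat m_{i,H}\to-d_i$, $\hat m_{i,L}\to0$ and $I_{i,L}\to0$.

It follows that $b_{i,H}\ge d_i-o(1)$ when $i$ charges $H$, and $b_{i,H}\le d_i+o(1)$ when it charges $L$. Apply the first bound at the last $H$-date before $t$. Apply the second at a date in $[t/2,t]$ at which $i$ charges $L$. Together they give $n_{i,H}(t)/\log t\to\alpha_i/d_i^2$. ∎

## 5 Conclusion

Two UCB sellers choosing between two prices cannot collude forever under the independent shocks of Section 2, however small these are. Endogenous correlation can keep prices high for very long spells, but continued exploration eventually ends them.

The proof uses neither symmetry nor large shocks. It does use independence of shocks across firms, since identical sellers with identical shocks can stay synchronized. It also gives no upper bound on the date at which collusion ends, so it offers little reassurance over commercial horizons.

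The cases of more prices and more firms remain open. With three firms, for example, the last firm to give up on $H$ may face a rival that has already resumed trying it, and Step 3 does not apply.

## Appendix A. Preliminary Estimates (Section 4.1)

### A.1 Random walks

We use three further standard facts about sums of our shocks.

**(W2)** For each $a>0$ there is $\lambda>0$ such that $\mathbb P(\exists k:Z_k+ak\le-x)\le e^{-\lambda x}$ for all $x$.

This is the maximal inequality for $e^{-\lambda(Z_k+ak)}$, which is a supermartingale for small $\lambda$.

**(W3)** For each $\zeta>0$ there are $\eta,c>0$ such that $\mathbb P(Z_k\ge\eta k\ \forall k\le n)\ge ce^{-\zeta n}$ for all $n$.

To see this, tilt the shock law by $e^{\vartheta x}$ with $\vartheta>0$ small, and call the new mean $2\eta$. For large $K$, the event $\{\eta k\le Z_k\le K+3\eta k\ \forall k\}$ has positive tilted probability. On it, the likelihood ratio of the original law to the tilted law over $n$ steps is at least $e^{-\vartheta(K+3\eta n)}$. Choose $\vartheta$ so that $3\vartheta\eta\le\zeta$.

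**(W4)** $\mathbb P(Z_k\le1\ \forall k\le n)\le Cn^{-1/2}$.

With $0$ in place of $1$, this holds for every nondegenerate mean-zero walk of finite variance (Feller, 1971, Sections XII.7 and XVIII.5). Prefixing a fixed number of negative steps gives the stated version.

### A.2 Proof of Lemma 4.1

By the law of the iterated logarithm, the following holds almost surely for all large $t$. For every $n\le t$, the first $n$ shocks of each sequence sum to at most $\frac14\sqrt{\alpha_in\log t}$ in absolute value. This gives the first condition in (3).

Suppose $n_{i,a}(t)<c_0\log t$ at a large date $t$. If $c_0$ is small, then $I_{i,a}>g_i+1$ throughout $[t/2,t]$. On this interval the other price has at least $t/4$ observations, so its index is below $g_i+1$. The firm then charges $a$ throughout $[t/2,t]$, a contradiction.

If $i$ charges $H$ at a large date, then $I_{i,H}>I_{i,L}>0$, so

$$r_iw-d_iy_i\ge-\tfrac54\sqrt{\alpha_i(w+y_i)\log t}.\tag{5}$$

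This implies $y_i\le C(w+\log t)$. The count $y_i$ increases only after such dates, so the third condition in (3) also holds eventually.

For (a), either $m_{i,L}\ge r_i/4$, which gives $z\le Cy_j$, or $\frac54b_{i,L}\ge r_i/4$, which gives $z\le C\log t$. In both cases $t=w+y_1+y_2+z\le C(w+\log t)$, so $w\ge c_1t$ at late dates.

For (b), we have $m_{i,H}\le r_i$ and $b_{i,H}=o(1)$. If $i$ charges $H$, then $m_{i,L}\le I_{i,H}\le(r_i+g_i)/2$. By (2), $y_j\le z(g_i+r_i)/(g_i-r_i)$. ∎

## Appendix B. Proof of Lemma 4.4: The Price War (Section 4.3)

Let $\delta_0=\min_ir_i/(2(r_i+d_i))$. Call firm $i$ *trusting* if $w\ge c_1t/2$ and $y_i\le\delta_0w$. At a late regular date, a trusting firm has

$$r_i/2\le I_{i,H}\le r_i+o(1).\tag{6}$$

If it charges $L$ at that date, then $w\ge c_1t$ by Lemma 4.1(a), and $w$ and $y_i$ do not change. It is therefore still trusting at the next date.

### B.1 The response of an undercut firm

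**Lemma B.1.** *Suppose a trusting firm $v$ is undercut at a late regular date $t_0$, and let $M_0=M_{v,H}(t_0)$. There is an event of probability at least $c$, determined by $v$'s fresh shocks, on which the following holds. Let $t\le2t_0$, and suppose the rival charges $L$ throughout $[t_0,t)$. If $v$ charges $H$ at $p$ of these dates and $L$ at $q$ of them, then*

$$q\le C\Big(\frac{n_{v,L}(t)}w+\frac1{1+M_0}+o(1)\Big)p .$$

*The constants depend only on the model.*

*Proof.* Drop the subscript $v$, and set $\theta=I_H(t_0)\in[r/2,r+1]$. Take the event that the fresh sums satisfy $Z^H_k\ge-k$ and $Z^L_k\le rk/12$ for all $k$.

Since $\sqrt{\alpha n\log t}$ is nondecreasing in $n$ and $t$,

$$n_H(t)\,(I_H(t)-\theta)\ge-(d+\theta)p+Z^H_p\ge-Cp .$$

Thus $I_H(t)-\theta\ge-Cp/w$. For the low price, $I_L(t_0)\le\theta$ and $b_L(t_0)\le\frac43\theta$. Hence

$$n_L(t)\,(I_L(t)-\theta)\le-\theta q+Z^L_q+\tfrac12b_L(t_0)q+o(1)(p+q)\le-\tfrac r{12}q+o(1)(p+q).$$

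The $o(1)$ term accounts for the growth of $\log t$.

If $v$ charges $L$ at $t$, these bounds give $q\le C(n_L(t)/w+o(1))p$. For general $t$, apply this at the last date in $[t_0,t)$ at which $v$ charged $L$, if there is one. This gives $q\le1+C(n_L(t)/w+o(1))p$.

Finally, (4) shows that the $H$-margin is at least $M_0-Cp$ until $v$ first charges $L$. So $q\ge1$ implies $p\ge\max(1,M_0/C)$, which absorbs the additive $1$. ∎

### B.2 One firm cuts its price alone

**Lemma B.2.** *Fix $K>0$. Start at a late regular HH date $t_0$ with $w\ge c_1t_0$, and let $\tau$ be the first later date that is irregular or not HH. With probability at least $c(K)$, either $\tau$ is irregular, or at $\tau$ one firm charges $L$ and the other has $H$-margin at least $K$.*

*Proof.* Call this event success, and let $\pi$ be its probability. Choose $\zeta,\rho>0$ so that each $H$-shock exceeds $\zeta$ with probability at least $\rho$. Put $k=\lceil2K/\zeta\rceil$.

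Before $\tau$ we have $w\ge c_1t$ and $I_{i,L}<I_{i,H}\le r_i+o(1)$. Both $H$-margins therefore have drift at least $-\zeta/2$.

For $t\ge t_0$, let $E_{i,t}$ be the event that the following three conditions hold:

- $\tau>t$;
- if $j$ stayed at $H$, firm $i$ would next charge $L$ exactly at date $t+k$;
- the next $k$ fresh $H$-shocks of $j$ exceed $\zeta$.

On $E_{i,t}$ we have success and $t<\tau\le t+k$. Thus $\sum_{i,t}\mathbb P(E_{i,t})\le2k\pi$. Given $\mathcal F_t$, the last two conditions are independent, so

$$\sum_{i,t}\mathbb P(E_{i,t})\ge\rho^k\,\mathbb P(\tau\ge t_0+k,\ \tau\text{ regular}).$$

If the first $k$ fresh $H$-shocks of both firms exceed $\zeta$, then $\tau$ is irregular or at least $t_0+k$. Hence $\rho^{2k}\le\pi+2k\rho^{-k}\pi$. ∎

### B.3 The price cutter outlasts its rival

We fix $C_2\ge1$ below, depending only on the model. We then choose $\kappa$ and $\eta$ small, and finally $\delta$ small. Let $\mathcal W_i$ be the class of dates with

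$$w\ge c_1t/2,\qquad z\ge\kappa w,\qquad y_i\le C_2\phi(w).$$

We require $C_2\delta\le\delta_0$, so that $i$ is trusting at late dates in $\mathcal W_i$.

**Lemma B.3.** *For small $\kappa$, $\mathcal C(\phi)\leadsto\{\text{dates in }\mathcal W_1\cup\mathcal W_2\text{ that are not HH}\}$.*

*Proof.* Apply Lemma B.2 with $K=1/\kappa$. We may assume that the run of HH dates ends at a regular date $t_0$ at which $i$ charges $L$ and $M_{j,H}\ge1/\kappa$. We still have $w\ge c_1t_0$ and $\min(y_1,y_2)\le\phi(w)$. If $z\ge\kappa w$, we are done.

Suppose $z<\kappa w$. Lemma 4.1(b) at date $t_0-1$ gives $y_1,y_2\le C_1z\le C_1\kappa w$, so both firms are trusting for small $\kappa$. Since $i$ charges $L$, Lemma 4.1(a) gives $y_i\le C_1z\le C(y_j+\log t_0)$. Hence $y_i\le C_2\phi(w)$ for a suitable $C_2$, whichever of $y_1,y_2$ is smaller.

It now suffices to show that, with probability at least $c$, firm $i$ charges $L$ up to and including the first date with $z\ge\kappa w$, unless an irregular date intervenes. Along such a run $w$ and $y_i$ are constant, $i$ remains trusting, and $z\le\kappa w+1$.

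Put $k_0=\lceil(C_1+2)\kappa w\rceil$, which is at most $t_0$ for small $\kappa$. For $t\le t_0+k_0$, apply Lemma B.1 to $v=j$. Since $n_{j,L}=z+y_i\le C\kappa w$, it gives $q\le C\kappa p$, with $C$ independent of $\kappa$. By (4) and (6), for small $\kappa$,

$$M_{i,L}(t)-M_{i,L}(t_0)\ge(g_i-r_i)p-r_iq-o(1)(p+q)+Z_{p+q}\ge\tfrac12(g_i-r_i)(p+q)+Z_{p+q}.$$

Here $Z$ sums the fresh $L$-shocks of $i$. By (W1), the last expression is always nonnegative with probability at least $c$, independently of $j$'s shocks.

For $t>t_0+k_0$, every date of the run has increased $y_j$ or $z$. Thus $y_j\ge k_0-z>C_1z$, and $i$ charges $L$ by Lemma 4.1(b). Since $j$ charges $L$ infinitely often, $z$ eventually reaches $\kappa w$. ∎

### B.4 The price cutter returns alone

Given $\kappa$ and $\eta$, choose $\delta$ so small that at late regular dates in $\mathcal W_i$,

$$I_{j,L}\le\frac{g_jC_2\phi(w)}{\kappa w}+\frac54\sqrt{\frac{\alpha_j\log t}{\kappa w}}\le\frac\eta4 .\tag{7}$$

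**Lemma B.4.** *For small $\eta$, $\{\text{dates in }\mathcal W_i\text{ that are not HH}\}\leadsto\{\text{dates in }\mathcal W_i\text{ at which }i\text{ is undercut}\}$.*

*Proof.* We may assume that $i$ charges $L$ at the starting date. Let $\tau$ be the first later date that is irregular or at which $i$ charges $H$. All dates from the start through $\tau$ lie in $\mathcal W_i$. Before $\tau$, (4), (6) and (7) give the following bounds:

- when $j$ charges $H$, the drift of $M_{i,L}$ is at least $a:=(g_i-r_i)/2$;
- at LL dates, the drift of $M_{i,L}$ lies in $[-r_i-1,\,-r_i/4]$, because $b_{i,L}=o(1)$;
- at LL dates, the drift of $M_{j,L}$ is at least $-\eta/2$, because $I_{j,H}<I_{j,L}$.

By the first bound and (W1), with probability at least $c$ an LL date or an irregular date arrives before $i$ returns to $H$. We may therefore start at an LL date.

Call it a success if $\tau$ is irregular or $j$ charges $L$ at $\tau$, and let $\pi$ be the probability of success. For integers $x\ge0$, let $N_x$ count the LL dates from the start and before $\tau$ at which $M_{i,L}\in[x,x+1)$.

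*Failure.* On failure, consider the last LL date before $\tau$. From that date, $M_{i,L}$ becomes negative even though every step after the first has drift at least $a$. By (W2), there is $\lambda>0$, independent of $\eta$, such that

$$1-\pi\le C\sum_xe^{-\lambda x}\,\mathbb EN_x .\tag{8}$$

*Success.* Consider a date counted by $N_x$, and put $D_x=\lceil8(x+1)/r_i\rceil$. Suppose that for all $k\le D_x$, the fresh $L$-sums of $i$ are at most $r_ik/8$ and those of $j$ are at least $\eta k$. Then $j$ stays at $L$, and success occurs within $D_x$ dates.

By (W1) and (W3), these conditions have probability at least $ce^{-\lambda x/2}$ if $\eta$ is small. At most $D_x$ dates lie within $D_x$ steps before $\tau$, so

$$ce^{-\lambda x/2}\,\mathbb EN_x\le D_x\pi .$$

Substituting into (8) gives $1-\pi\le C\pi\sum_xD_xe^{-\lambda x/2}\le C\pi$. ∎

### B.5 The rival keeps undercutting

Start at a late regular date $t_0\in\mathcal W_i$ at which $i$ is undercut. Apply Lemma B.1 to $v=i$. For $t\le2t_0$ we have $n_{i,L}(t)\le4w/c_1$, so $q\le C_4p$, where $C_4$ depends only on the model. We require $\eta\le\min(r_j,\,g_j/(1+C_4))$ for both firms.

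While $j$ charges $L$ and $t\le2t_0$, (7) gives $I_{j,H}(t)\le\eta/4+o(1)$. Hence

$$M_{j,L}(t)-M_{j,L}(t_0)\ge g_jp-\tfrac\eta2(p+q)+Z_{p+q}\ge\tfrac\eta2(p+q)+Z_{p+q},$$

where $Z$ sums the fresh $L$-shocks of $j$. By (W1) and independence, with probability at least $c$ the event of Lemma B.1 holds and $j$ charges $L$ throughout $[t_0,2t_0]$.

At date $2t_0$ we then have $w\ge c_1t_0/2$ and $y_i\ge t_0/(1+C_4)$. The mean $m_{j,H}$ has not changed since $t_0$, so it is at most $I_{j,L}(t_0)$, which (7) bounds. In particular $m_{j,H}\le r_j/4$, and (2) gives $y_j\ge cw$.

Thus $2t_0\in\mathcal B(\phi)$ for suitable $c_2$ and $C_3$. Together with Lemmas B.3 and B.4, this proves Lemma 4.4. ∎

## Appendix C. Proof of Lemma 4.5: Collusion Does Not Restart (Section 4.4)

Let $T$ be a large power of two. Let $E_T$ be the event that all three of the following hold:

- $[T,2T)$ contains a date in $\mathcal B(\sqrt w)$, the first of which we call $t_0$;
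- all dates from $T$ on are regular;
- there is an HH date at or after $t_0$, the first of which we call $t^*$.

We show that $\mathbb P(E_T)\le T^{-c}$. Lemma 4.5 then follows from Lemma 4.1 and the Borel–Cantelli lemma. Put

$$T_1=\lceil T^{3/2}/\log T\rceil,\qquad h=\lfloor T^{1/10}\rfloor .$$

### C.1 Experiments become rare

For $t\ge T_1$, call the price history *admissible through $t$* if $t_0$ exists, $[t_0,t]$ contains no HH date, and for both firms and all $u\in[T_1,t]$,

$$n_{i,H}(u)\le C_*(T+\log u),\qquad \#\{H\text{-dates of }i\text{ in }[T_1,u]\}\le C_*\sqrt T\log u .\tag{9}$$

Admissibility depends only on prices. It implies $n_{i,H}(u)\ge w\ge c_2T$ and $n_{i,L}(u)\ge u/2$.

**Lemma C.1.** *For a suitable $C_*$, on $E_T$ we have $t^*>3T_1$, and the history is admissible through $t^*-1$.*

*Proof.* At $t_0$, some firm $j$ has $m_{j,H}\le C\sqrt{\log T/T}$. At a date $u\le3T_1$ before which it has not charged $H$ again,

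$$I_{j,H}(u)\le C\sqrt{\frac{\log T}T}<\frac{g_jc_2T}{3T_1}\le I_{j,L}(u).$$

So $j$ charges $L$ throughout $[t_0,3T_1]$, and $t^*>3T_1$.

On $[t_0,t^*]$ the count $w\le2T$ is constant, so the first bound in (9) follows from (3). In particular, each firm $i$ charges $L$ at some date in $[T_1/2,T_1]$. At that date,

$$r_iw-d_iy_i=n_{i,H}m_{i,H}\le n_{i,H}I_{i,L}\le C\sqrt T\log T .$$

Until $t^*$, this quantity falls by $d_i$ after each $H$-date of $i$ and never rises. By (5), it is at least $-C\sqrt T\log u$ at each such $H$-date $u$. This gives the second bound. ∎

### C.2 Few rival experiments fit between two of one's own

Let $U\ge T_1$ be a power of two, and put $\ell=\log^2U$. Let $G_U$ be the following event: in each shock sequence, every block of $k$ consecutive shocks among the first $4U$ has sum at most $\ell\sqrt k$ in absolute value.

Bernstein's inequality and a union bound give $\mathbb P(G_U^c)\le U^{-10}$. On $G_U$, if one shock is replaced by $-\ell$, the block bounds still hold with $3\ell$ in place of $\ell$.

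**Lemma C.2.** *Suppose the block bounds hold with $3\ell$, and the history is admissible through $t\le2U$. If $i$ charges $H$ at $s\ge T_1$ and $L$ throughout $(s,t]$, then $j$ has at most $\ell^C$ $H$-dates in $[s,t]$.*

*Proof.* If $\ell>T^{1/10}$, this follows from (9). So assume $\ell\le T^{1/10}$. Both firms' $H$-counts are then of order $T$.

We may assume that $j$ charges $H$ at $t$. Let $p$ count its $H$-dates in $[s,t)$, and put $X=(t-s)\sqrt T/t$. Since $t\ge T_1$, we have $T\sqrt{t-s}/t\le\ell\sqrt X$.

If the count of a price rises from $n$ to $n'$ between $s$ and $t$, with total profit $R$, then its index changes by

$$\Delta I=\frac{R-(n'-n)\hat m(s)}{n'}+b(t)-b(s).$$

We bound the terms using (2), admissibility and the block bounds.

- For either firm, $-C\ell/\sqrt s\le\hat m_L(s)\le C\ell/\sqrt T$ and $|b_L(t)-b_L(s)|\le C\ell(t-s)/(t\sqrt s)$.
- For either firm, $|\hat m_H(s)|\le C$. Also $d_j+\hat m_{j,H}(s)\ge(r_j+d_j)w/n_{j,H}(s)-C\ell/\sqrt T\ge c$.
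- The increase $\sqrt{\log t}-\sqrt{\log s}$ lies between $c(t-s)/(t\ell)$ and $C\ell(t-s)/t$.

Expected profits at $L$ are nonnegative, and those of $i$ total $g_ip$. Each $H$-date of $j$ has expected profit $-d_j$, and $i$ charges $H$ only once. Therefore

$$\begin{aligned}
T\Delta I_{j,L}&\ge-C\ell^2\sqrt X-C\ell X, & T\Delta I_{j,H}&\le-cp+C\ell\sqrt p+C\ell X,\\
T\Delta I_{i,L}&\le CpT/t+C\ell^2\sqrt X+C\ell X\sqrt{T/s},\qquad & T\Delta I_{i,H}&\ge-C\ell+cX/\ell .
\end{aligned}$$

Firm $j$ charges $L$ at $s$ and $H$ at $t$, so $\Delta I_{j,H}>\Delta I_{j,L}$. The first line gives $p\le C\ell^2(1+X)$.

Firm $i$ does the opposite, so $\Delta I_{i,L}>\Delta I_{i,H}$. Insert the bound on $p$ into the second line. Both $\ell^3T/t$ and $\ell^2\sqrt{T/s}$ tend to zero, so $X/\ell\le C\ell^2(1+\sqrt X)$. Hence $X\le\ell^C$ and $p\le\ell^C$. ∎

### C.3 A switch rarely falls on a given date

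Say that $i$ *switches* at $t+1$ if it charges $L$ at $t$ and $H$ at $t+1$. Fix $i$ and $U$. Let $\mathbb P^s$ be the law of the process in which the shock observed by $i$ at date $s$ is replaced by $-\ell$.

**Lemma C.3.** *Let $t\in[U,2U)$, $t\ge2T_1$, $T_1\le s<t$ and $1\le k_0\le\min(h,t-s)$. Let $A$ be an event determined by the prices through $t$ and by $j$'s shocks. Suppose that on $A$ the history is admissible through $t$, and $s$ is $i$'s last $H$-date up to $t$. Then*

$$\mathbb P(A,\ G_U,\ i\text{ switches at }t+1)\le C\,\frac{\ell T}U\,k_0^{-1/4}\;\mathbb P^s(A).$$

*Proof.* By summing, we may assume that $A$ fixes all prices through $t$. Fix all of $j$'s shocks, and the shocks that $i$ observes before $s$ along this price history. We may assume that these values are consistent with $A$. The remaining variables are $i$'s $H$-shock $\xi$ at date $s$ and its $L$-shocks $\varepsilon_{s+1},\dots,\varepsilon_t$. They are independent.

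Drop the subscript $i$, and compute the indices along the fixed history. For $s<u\le t+1$, the firm prefers $L$ at $u$ exactly when

$$\xi<\theta_u:=n_H\big(I_L(u)-\tilde I_H(u)\big),$$

where $\tilde I_H$ is the $H$-index evaluated at $\xi=0$. Each $\theta_u$ is nondecreasing in the $L$-shocks. Put $\theta^*=\min_{s<u\le t}\theta_u$. Then $A$ is the event $\{\xi<\theta^*\}$ under $\mathbb P$, and the event $\{-\ell<\theta^*\}$ under $\mathbb P^s$. A switch means $\theta_{t+1}<\xi<\theta^*$.

Let $n=n_L(t+1)$, and let $u=t+1-k$ with $1\le k\le k_0$. Expected profits at $L$ are nonnegative, and $\sqrt{\alpha n_L\log t}$ is nondecreasing. Hence

$$\theta_u-\theta_{t+1}\le\frac{n_H}n\Big[k\Big(I_L(u)+\frac{b_H(u)}{\log u}\Big)-\sum_{v=u}^t\varepsilon_v\Big].$$

On $G_U$, admissibility gives

$$I_L(u)+\frac{b_H(u)}{\log u}\le\frac{C(T+\log u)}u+\frac{C\ell}{\sqrt u}+\frac C{\sqrt T}\le\frac1h .\tag{10}$$

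Define

$$D=\Big(\min_{1\le k\le k_0}\Big(1-\sum_{v=t+1-k}^t\varepsilon_v\Big)\Big)^+ .$$

A switch on $G_U$ thus requires $\theta^*>-\ell$ and $\xi\in(\theta^*-Dn_H/n,\ \theta^*)$. The density of $\xi$ is bounded, and $n_H/n\le C\ell T/U$. The probability of such a switch is therefore at most

$$C\frac{\ell T}U\,\mathbb E\big[D\,\mathbf 1\{\theta^*>-\ell\}\big].$$

The variable $D$ is nonincreasing in the $L$-shocks, and the indicator is nondecreasing. By the inequality of Harris (1960), a nonincreasing and a nondecreasing function of independent variables have nonpositive covariance. The expectation is thus at most $\mathbb ED\cdot\mathbb P(\theta^*>-\ell)$.

Finally, $D\le1+|\varepsilon_t|$, and $\mathbb P(D>0)\le Ck_0^{-1/2}$ by (W4). Cauchy–Schwarz gives $\mathbb ED\le Ck_0^{-1/4}$. ∎

### C.4 Counting the possible coincidences

Call an $H$-date $u$ of firm $i$ *fragile* if $0<M_{i,L}(u+1)\le h\log^3u$. This margin is an affine function of the shock at date $u$, with slope $-n_{i,L}(u+1)/n_{i,H}(u+1)$. So for an $H$-date $u\in[U/2,2U)$ with an admissible history,

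$$\mathbb P(u\text{ is fragile}\mid\mathcal F_u)\le h\ell^CT/U .\tag{11}$$

The same bound holds for $H$-dates of $j$ under $\mathbb P^s$.

Suppose $i$ switches at $t+1$, where $t\ge2T_1$ and the history is admissible through $t$. Let $s$ be its last $H$-date before $t+1$. Call the switch *bad* in any of the following cases.

1. $s<T_1$, and $j$ has an $H$-date in $[t+1-h,\,t+1]$.
2. $s\ge T_1$, $t-s\ge h$, and $j$ charges $H$ at $t+1$.
3. $s\ge T_1$, and $j$ has a fragile date in $(s,t]\cap[t+1-h,\,t]$.

**A restart requires a bad switch.** Work on $E_T\cap\bigcap_UG_U$. Some firm $i$ switches at $t^*$. If this switch is not of type 1 or 2, then the firm's preceding $H$-date $s$ satisfies $t^*-s\le h$.

Take $U$ with $t^*-1\in[U,2U)$. By (4) and (10), the firm's $L$-margin falls by at most $2\ell$ per date between $s+1$ and $t^*$. Hence $s$ is fragile. The rival charges $L$ at $s$ and $H$ at $t^*$, so its first switch after $s$ is of type 1 or 3.

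We now bound the probability that $G_U$ holds and firm $i$ makes a bad switch with $t\in[U,2U)$.

**Type 1.** Consider the process with the same shocks in which $i$ is forced to charge $L$ from date $T_1$ on. It agrees with the true process until $i$'s first $H$-date from $T_1$ on.

In the forced process, prices do not depend on the shocks that $i$ observes from $T_1$ on. The margin $M_{i,L}(t)$ is the sum of $t-T_1\ge t/2$ of these shocks, plus a term independent of them. On $G_U$, a switch at $t+1$ requires $M_{i,L}(t)\in(0,2\ell]$. By the Berry–Esseen theorem, this has probability at most $C\ell/\sqrt U$, conditionally on all other shocks.

By (9), at most $Ch\ell\sqrt T$ dates $t$ are eligible. The total probability is at most $h\ell^C\sqrt{T/U}$.

**Types 2 and 3.** For $T_1\le s<2U$, let $A_s$ be the event that the history is admissible through $s$ and $i$ charges $H$ at $s$. Note that $\mathbb P^s(A_s)=\mathbb P(A_s)$.

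Let $N_s$ count the $H$-dates $u\in(s,2U)$ of $j$ such that the history is admissible through $u$ and $i$ charges $L$ throughout $(s,u]$. Lemma C.2 and (9) give

$$\sum_s\mathbb E^s\big[(1+N_s)\mathbf 1_{A_s}\big]\le\ell^C\sum_s\mathbb P(A_s)+CU^2\,U^{-10}\le\ell^C\sqrt T .\tag{12}$$

For type 2, at most $1+N_s$ dates $t$ are eligible for each $s$. Lemma C.3 with $k_0=h$, together with (12), bounds the probability by

$$h^{-1/4}\,\ell^C\,T^{3/2}/U .$$

For type 3, each fragile date counted by $N_s$ makes at most $h$ dates $t$ eligible. Whether $u$ is counted by $N_s$ is $\mathcal F_u$-measurable, so (11) applies. Lemma C.3 with $k_0=1$, together with (11) and (12), bounds the probability by

$$h^2\,\ell^C\,T^{5/2}/U^2 .$$

**Conclusion.** Sum these bounds and $\mathbb P(G_U^c)$ over both firms and all powers of two $U\ge T_1$. This gives

$$\mathbb P(E_T)\le(\log T)^C\big(hT^{-1/4}+h^{-1/4}+h^2T^{-1/2}\big)\le T^{-1/50}$$

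for large $T$. ∎

## Appendix D. Proof of Theorem 3.2: Slow Convergence (Section 3.2)

Put $n=\lceil A_0\log T\rceil$, where $A_0=16\max_i\alpha_i/r_i^2$. We construct an event on which both firms charge $L$ at dates $2,\dots,n-1$ and $H$ at dates $n,\dots,T$.

Fix a firm and drop its subscript. Let $u_H\in\{r,-d\}$ and $u_L\in\{0,g\}$ be the expected profits of its two initial trials. Let $\xi,\xi'$ be its first two $H$-shocks, and let $S_k$ be the sum of its first $k$ $L$-shocks.

If dates $2,\dots,t-1$ are all LL dates, the firm charges $L$ at $t$ exactly when

$$\xi<\theta_t:=\frac{u_L+S_{t-1}}{t-1}-u_H-f(t),\qquad f(t)=\sqrt{\alpha\log t}\,\big(1-(t-1)^{-1/2}\big).$$

The function $f$ is increasing, and $f(n)-f(n-1)\ge n^{-2}$ for large $n$. Impose the following four conditions in turn.

1. $|S_{n-1}|\le\sqrt n$, and $S_k/k\ge S_{n-1}/(n-1)$ for all $k\le n-1$. Some cyclic shift of any sequence has the second property (Spitzer, 1956), and shifts preserve the sum. This condition therefore has probability at least $c/n$. It implies $|\theta_n|\le C\sqrt{\log n}$, and $\theta_t\ge\theta_n+n^{-2}$ for $2\le t<n$.
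2. $\xi\in(\theta_n,\theta_n+n^{-2})$. For Gaussian shocks, this has conditional probability at least $n^{-C}$.
3. $\xi'\ge r-u_H-\xi$. The threshold is at most $C\sqrt{\log n}$, so this also has conditional probability at least $n^{-C}$.
4. The sums of the subsequent $H$-shocks satisfy $Z_k\ge-rk/2$ for all $k$. By (W1), this has probability at least $c$.

By independence, both firms meet all four conditions with probability at least $n^{-C}$.

On this event, conditions 1 and 2 make dates $2,\dots,n-1$ LL dates and date $n$ an HH date. Conditions 3 and 4 then keep $\hat m_H\ge r/2$ for as long as both firms charge $H$. Meanwhile, for $n<t\le T$,

$$I_L(t)\le\frac{g+\sqrt n}{n-1}+\sqrt{\frac{\alpha\log T}{n-1}}\le\frac r4+o(1)<\frac r2 .$$

By induction, every date in $[n,T]$ is an HH date. Since $n\le(A_0+1)\log T$, the theorem follows for a large enough constant $A$. ∎
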